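\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\vs}{\vspace{5pt}}
\newcommand{\n}{\noindent}
\newcommand{\ol}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\Th}{\Theta}
\newcommand{\oom}{\ol\omega}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
\newcommand{\bs}{\backslash}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\Kur}{\mathrm{Kur}}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
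\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{exa}{Example}
\newcommand{\bproof}{\n{\it Proof: }}
\newcommand{\eproof}{\quad QED\vs}

\begin{document}

\title{Deformation of Complex Nilmanifolds\\ via a Change of Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\n{\bf Abstract.} We give a short proof that the Kuranishi family of an
abelian complex structure on a 2-step nilmanifold consists of invariant
structures. An integration by parts and a rescaling of the metric show directly
that harmonic forms have constant coefficients. The argument uses no fibration
or spectral sequence, and applies unchanged to every invariant complex
structure on every nilmanifold.\vs

\n AMS Subject Classification: 32G05; 53C15, 22E25, 17B30\par}

\section{Introduction}

This paper concerns small deformations of a nilmanifold $X=\Ga\bs G$, the
quotient of a connected nilpotent Lie group by a discrete co-compact subgroup.
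A tensor on $X$ is called \emph{invariant} if it lifts to a left-invariant
tensor on $G$. An invariant complex structure is \emph{abelian} if its
invariant $(1,0)$-vector fields commute.

The main theorem of McLaughlin, Pedersen, Poon and Salamon \cite{MPPS} is the
case of the following statement in which $G$ is 2-step and $J$ is abelian. We
prove it in \S4.

\begin{thm} Let $J$ be an invariant complex structure on a nilmanifold
$X=\Ga\bs G$. Then $J$ admits a locally complete family of deformations, every
member of which is an invariant complex structure on $X$.\end{thm}

The statement is known in this generality, and our contribution is the proof.
The difficulty is to show that cohomology classes of the tangent sheaf $\Th_X$
have invariant representatives. In \cite{MPPS}, this is done by fibering $X$
over a torus, and computing direct images, two Leray spectral sequences and the
coboundary maps of a long exact sequence. Console, Fino and Poon \cite{CFP}
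treat abelian structures of any step by iterating the procedure along a tower
of fibrations.

Rollenske \cite{Rol} used Serre duality to reduce the theorem to the assertion
that invariant forms compute the Dolbeault cohomology of $X$. For abelian
structures, among others, that assertion had been obtained from spectral
sequences of fibrations in \cite{CF,CFGU}. Later approaches use foliations
\cite{FRR} or a vertical-horizontal decomposition of the Laplacian \cite{RTW}.
The general case was settled recently by Hasegawa, Sillari and Tomassini
\cite{HST}, who also deduce the theorem above. They combine a polynomial
uniformization of the universal cover, H\"ormander's $L^2$-estimates, a
Cartan--Leray double complex and the cohomology of unipotent algebraic groups.

We quote only the Hodge theorem and Kuranishi's theorem for an arbitrary
compact complex manifold, both of which the earlier proofs of the theorem also
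need. The idea is as follows. Differentiation along a central vector $Z$ acts
on harmonic forms, with eigenvalues that do not depend on the invariant metric.
Integration by parts bounds these eigenvalues by the norm of a fixed nilpotent
matrix. A suitable metric makes that norm as small as we please, so the
eigenvalues are zero. The same reasoning then applies to each successive term
of the central series. This is carried out in \S3.

The second theorem in the introduction of \cite{MPPS}, extended to any step in
\cite{CFP}, is recovered in \S5 without the use of structural constants:

\begin{thm} Let $J$ be abelian. A class in $H^1(X,\Th_X)$ is tangent to a
1-parameter family of abelian complex structures if and only if its harmonic
representative satisfies the linearized abelian condition.\end{thm}

Several ingredients are borrowed. The model for \S3 is the classical argument
that a Killing field annihilates the harmonic forms of a compact Riemannian
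manifold. The principle that non-zero weights contribute nothing to the
cohomology of a nilpotent Lie algebra goes back to Dixmier \cite{Dix}, and the
rescaling is of the kind that produces almost flat metrics \cite{Gro}. The
induction on Kuranishi's series in \S4 is that of \cite{MPPS}, and \S5
streamlines calculations in \cite{MPPS,CFP}. What appears to be new is the
estimate of Lemma~\ref{estimate} and its use for all metrics at once.

\section{Invariant complex structures}

Fix an invariant complex structure $J$ on $X$. We regard elements of the Lie
algebra $\g$ of $G$ as vector fields on $X$, and write
$\g_\bC=\g^{1,0}\oplus\g^{0,1}$. Integrability means that $\g^{0,1}$ is a
subalgebra. Let $\{e_p\}$ be a basis of $\g^{1,0}$ and $\{\omega^p\}$ the dual
basis of $(1,0)$-forms. Set
\[ E^k=\textstyle\bigwedge^k(\g^{0,1})^*\ot\g^{1,0},\qquad
E=\bigoplus_kE^k,\qquad \cA=C^\infty(X,E).\]
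The invariant frames identify $\cA$ with the Dolbeault complex of $\Th_X$. The
invariant forms are the constant functions, which make up the subspace
$E\subset\cA$.

For $A\in\g_\bC$, let $D_A$ denote differentiation of $E$-valued functions
along $A$. These operators commute with constant endomorphisms of $E$, and
satisfy $[D_A,D_B]=D_{[A,B]}$.

The operator $\dbar$ restricts to an endomorphism $\delta$ of $E$, namely
\begin{equation}\label{delta}
\delta(\sigma\ot V)=\dbar\sigma\ot V+\sum_p\oom^p\we\sigma\ot[\ol e_p,V]^{1,0}.
\end{equation}
If $\eps_p$ denotes exterior multiplication by $\oom^p$, the Leibniz rule gives
\begin{equation}\label{dbar} \dbar=\sum_p\eps_pD_{\ol e_p}+\delta
\end{equation}
on $\cA$. We shall need Cartan's formula in the following form.

\begin{lemma}\label{cartan} Let $Z\in\g$, and let $\iota$ denote contraction
with the $(0,1)$-vector $\ol U=Z+iJZ$. Then
\[ \dbar\iota+\iota\dbar=D_Z+iD_{JZ}+N_Z,\]
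where $N_Z$ is a nilpotent endomorphism of $E$ that preserves each $E^k$.
\end{lemma}

\bproof Since $\eps_p\iota+\iota\eps_p=\oom^p(\ol U)$, the identity follows
from (\ref{dbar}) with $N_Z=\delta\iota+\iota\delta$. By (\ref{delta}),
\[ N_Z(\sigma\ot V)=L\sigma\ot V+\sigma\ot[\ol U,V]^{1,0},\]
where $L=\dbar\iota+\iota\dbar$ is the derivation of $\bigwedge(\g^{0,1})^*$
that sends a 1-form $\sigma$ to $-\sigma\circ\ad\ol U$. Now $\ad\ol U$ is
nilpotent on $\g_\bC$, hence on the subalgebra $\g^{0,1}$ and on the quotient
$\g_\bC/\g^{0,1}\cong\g^{1,0}$. Thus $N_Z$ is the sum of two commuting
nilpotent operators.\eproof

\section{Cohomology theory}

We shall determine the cohomology of $\Th_X$ by comparing its harmonic
representatives for different metrics.

\subsection{Harmonic theory}

\begin{definition} A {\em metric} is a Hermitian inner product $h$ on $E$ for
which the subspaces $E^k$ are mutually orthogonal.\end{definition}

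An invariant Hermitian metric on $X$ induces a metric in this sense, but we
allow all the others too. Fix an invariant volume form on $X$, and put
$\ip\al\beta=\int_Xh(\al,\beta)$. Each $A\in\g$ preserves the volume form,
because $\ad A$ has trace zero. Hence \emph{$D_A$ is skew-adjoint for every
real $A$ and every metric}. In particular, the formal adjoint of (\ref{dbar})
is
\begin{equation}\label{adjoint} \dbar^*=-\sum_p\eps_p^*D_{e_p}+\delta^*,
\end{equation}
where $\eps_p^*$ and $\delta^*$ are the adjoints on $(E,h)$.

The Hodge theorem for an elliptic complex permits an arbitrary Hermitian metric
on each bundle of the complex \cite[Ch.~IV, \S5]{Wells}. In our setting, it
says the following. The space
\[\cH_h=\ker\dbar\cap\ker\dbar^*\subset\cA\]
of harmonic forms is finite-dimensional, and is the kernel of
$\triangle=\dbar\dbar^*+\dbar^*\dbar$. If $P_h$ is the orthogonal projection
onto $\cH_h$, a $\dbar$-closed form $\al$ is cohomologous to exactly one
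harmonic form, namely $P_h\al$. Finally, there is a Green's operator $\cg$ that
vanishes on $\cH_h$, inverts $\triangle$ on $\cH_h^\perp$, and commutes with
$\dbar$.

Write $|N|_h$ for the operator norm of an endomorphism $N$ of $(E,h)$.

\begin{lemma}\label{estimate} Let $Z\in\g$. If $\al\in\cH_h$ is non-zero and
$D_Z\al=\lambda\al$, then $|\lambda|\le|N_Z|_h$. Moreover, the infimum of
$|N_Z|_h$ over all metrics $h$ is zero.\end{lemma}

\bproof Normalize so that $\ip\al\al=1$. As $\dbar\al=0=\dbar^*\al$,
Lemma~\ref{cartan} gives
\[ 0=\ip{(\dbar\iota+\iota\dbar)\al}\al
=\lambda+i\ip{D_{JZ}\al}\al+\ip{N_Z\al}\al.\]
By skew-adjointness, the first term on the right is imaginary and the second is
real. Taking imaginary parts yields
$|\lambda|\le|\ip{N_Z\al}\al|\le|N_Z|_h$.

For the last assertion, choose a basis $v_1,v_2,\dots$ of each $E^k$ in which
$N_Zv_j=\sum_{l<j}n_{lj}v_l$. For $t>0$, declare the vectors $t^jv_j$ to be
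orthonormal. In this basis $N_Z$ has entries $t^{j-l}n_{lj}$ with $l<j$, and
these tend to zero with $t$.\eproof

\subsection{Dolbeault cohomology}

\begin{theorem}\label{harmonic} For every metric $h$, all harmonic forms are
invariant: $\cH_h\subseteq E$.\end{theorem}

\bproof Put $\g_1=\g$ and $\g_{r+1}=[\g,\g_r]$. We prove by descending
induction on $r$ that
\[ D_Z\cH_h=0\quad\hbox{for all $Z\in\g_r$ and all metrics $h$.}\]
This is trivial for large $r$, when $\g_r=0$. The case $r=1$ is the theorem,
since $X$ is connected.

Assume the statement for $r+1$, and let $Z\in\g_r$. For any metric $h$,
(\ref{dbar}) and (\ref{adjoint}) give
\[ [D_Z,\dbar]=\sum_p\eps_pD_{[Z,\ol e_p]},\qquad
[D_Z,\dbar^*]=-\sum_p\eps_p^*D_{[Z,e_p]}.\]
Both operators vanish on $\cH_h$ by hypothesis, so $D_Z$ preserves $\cH_h$.
Being skew-adjoint, it is diagonalizable on $\cH_h$. It also preserves
$\cH_h^\perp$, and therefore commutes with $P_h$.

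Suppose that $D_Z\al=\lambda\al$ with $0\ne\al\in\cH_h$, and let $h'$ be any
other metric. The form $\al'=P_{h'}\al$ is non-zero, since it represents the
non-zero class of $\al$. As $D_Z$ commutes with $P_{h'}$, we have
$D_Z\al'=\lambda\al'$. By Lemma~\ref{estimate}, $|\lambda|\le|N_Z|_{h'}$ for
every $h'$, and so $\lambda=0$. Thus $D_Z$ vanishes on $\cH_h$.\eproof

Although we do not need it below, the main theorem of \cite{HST} is a
by-product of the argument.

\begin{corollary} The inclusion of invariant forms induces an isomorphism on
Dolbeault cohomology in each bidegree $(p,q)$.\end{corollary}

\bproof In the definition of $E$, replace the $\g^{0,1}$-module
$\g^{1,0}\cong\g_\bC/\g^{0,1}$ by the $p$th exterior power of its dual. Each
$\ol U$ still acts nilpotently, so the proofs above apply verbatim and give
$\cH_h\subseteq E$. Since $\dbar$ and $\dbar^*$ restrict to $\delta$ and
$\delta^*$, it follows that $\cH_h=\ker\delta\cap\ker\delta^*$. The left side
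represents the cohomology of $(\cA,\dbar)$, and the right side that of
$(E,\delta)$.\eproof

\section{Deformation theory}

From now on, $h$ is induced by an invariant Hermitian metric on $X$, and
$\cH^1$ denotes the space of harmonic forms of degree 1.

A small $\Th_X$-valued $(0,1)$-form $\Phi$ determines an almost complex
structure $J_\Phi$, whose $(0,1)$-vectors are the vectors $\ol U+\Phi(\ol U)$
with $\ol U$ of type $(0,1)$ for $J$. It is integrable if and only if
\begin{equation}\label{MC} \dbar\Phi+\tfrac12\{\Phi,\Phi\}=0,\end{equation}
where the Schouten--Nijenhuis bracket is given in terms of Lie derivatives by
\begin{equation}\label{bracket}
\{\sigma\ot V,\sigma'\ot V'\}=\sigma'\we L_{V'}\sigma\ot V
+\sigma\we L_V\sigma'\ot V'+\sigma\we\sigma'\ot[V,V'].\end{equation}
Starting from a $\Th_X$-valued $(0,1)$-form $\mu$, define
\begin{equation}\label{series} \phi_1=\mu,\qquad
\phi_r=-\tfrac12\sum_{s=1}^{r-1}\dbar^*\cg\{\phi_s,\phi_{r-s}\},\qquad
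\Phi(\mu)=\sum_{r\ge1}\phi_r.\end{equation}

Kuranishi's theorem \cite{Kur}, \cite[Ch.~4]{MK} holds on any compact Hermitian
manifold. It provides a neighborhood $\mathcal U$ of $0$ in $\cH^1$ on which
the series converges uniformly to a smooth form. The structures $J_{\Phi(\mu)}$
parameterized by
\[ \Kur=\big\{\mu\in\mathcal U: P_h\{\Phi(\mu),\Phi(\mu)\}=0\big\}\]
are integrable, and form a locally complete family of deformations of $J$. The
first theorem of the Introduction is therefore a consequence of

\begin{theorem}\label{main} For each $\mu\in\Kur$, the complex structure
$J_{\Phi(\mu)}$ is invariant.\end{theorem}

\bproof By (\ref{dbar}) and (\ref{adjoint}), the operators $\dbar$, $\dbar^*$
and $\triangle$ preserve the finite-dimensional space $E$. Since $\triangle$ is
self-adjoint, $E$ is spanned by eigenvectors of $\triangle$. On each of these
$\cg$ acts as a scalar, so $\cg$ preserves $E$ too. By (\ref{bracket}),
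$\{E^1,E^1\}\subseteq E^2$.

Theorem~\ref{harmonic} tells us that $\phi_1=\mu$ lies in $E^1$. It follows
from (\ref{series}) that so does every $\phi_r$, and hence so does
$\Phi(\mu)$.\eproof

\section{Abelian deformations}

Suppose now that $J$ is abelian. For $\mu\in E^1$ and
$\ol U,\ol W\in\g^{0,1}$, set
\[ B_\mu(\ol U,\ol W)=[\ol U,\mu\ol W]+[\mu\ol U,\ol W].\]
The $(1,0)$-component of $B_\mu$ is $\dbar\mu$. In the 2-step case, the
vanishing of its $(0,1)$-component is `Condition~A' of \cite{MPPS}.

Every invariant almost complex structure near $J$ equals $J_\mu$ for some small
$\mu\in E^1$. Because $\g^{1,0}$ and $\g^{0,1}$ are both abelian,
\begin{equation}\label{linear}
[\ol U+\mu\ol U,\ \ol W+\mu\ol W]=B_\mu(\ol U,\ol W).\end{equation}
So $J_\mu$ is an abelian complex structure precisely when $B_\mu=0$, and this
condition is its own linearization. Given a smooth family $J_{\nu(t)}$ with
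$\nu(0)=0$, we say that the form $\nu'(0)$ and its cohomology class are
\emph{tangent} to the family.

\begin{theorem}\label{abelian} A form $\mu\in E^1$ is tangent to a family of
abelian complex structures if and only if $B_\mu=0$. In this case
$\Phi(t\mu)=t\mu$ defines such a family. A class in $H^1(X,\Th_X)$ is tangent
to a family of abelian complex structures if and only if its harmonic
representative $\mu$ satisfies $B_\mu=0$.\end{theorem}

\bproof If $B_{\nu(t)}=0$ for all $t$, then $B_{\nu'(0)}=0$ by linearity.
Conversely, if $B_\mu=0$ then $J_{t\mu}$ is abelian, and so integrable, for all
small $t$ by (\ref{linear}). The $t^2$ term of (\ref{MC}) then gives
$\{\mu,\mu\}=0$, and the series (\ref{series}) stops at its first term.

Harmonic representatives lie in $E^1$ by Theorem~\ref{harmonic}. To prove the
last statement, it remains to check that $B_\nu=B_{P_h\nu}$ for every
$\dbar$-closed $\nu\in E^1$. We have $\nu-P_h\nu=\dbar V$, where
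$V=\dbar^*\cg\nu$ belongs to $\g^{1,0}$ by the proof of Theorem~\ref{main}.
Since $\g^{0,1}$ is abelian, $[\ol U,[\ol W,V]^{1,0}]=[\ol U,[\ol W,V]]$.
Therefore
\[ B_{\dbar V}(\ol U,\ol W)=[\ol U,[\ol W,V]]-[\ol W,[\ol U,V]]
=[[\ol U,\ol W],V]=0,\]
as required.\eproof

\section{Examples}

We finish by specializing to the setting of \cite{MPPS}, and by showing what
goes wrong without nilpotency.

\begin{exa} Let $\g$ be 2-step with center $\fc$, and let $J$ be abelian. Then
$N_Z(\sigma\ot V)=\sigma\ot[\ol U,V]^{1,0}$, and the induction in
Theorem~\ref{harmonic} has two stages. At the first, $Z$ is central and
$N_Z=0$, so no change of metric is needed. At the second, $N_Z$ takes values in
the $\fc^{1,0}$-valued forms and annihilates them. Its norm is made small by
shrinking the lengths of those forms.\end{exa}

\begin{exa} The abelian structure on the Iwasawa group studied in
\cite[\S6]{MPPS} has a basis $T_1,T_2,T_3$ of $\g^{1,0}$ whose only non-zero
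brackets are $[\ol T_1,T_2]=-T_3$ and its conjugate. For
$\mu=\sum\mu^i_j\,\oom^j\ot T_i$, the values of $B_\mu$ on the pairs
$(\ol T_1,\ol T_2)$, $(\ol T_1,\ol T_3)$, $(\ol T_2,\ol T_3)$ are
\[ -\mu^2_2T_3-\mu^1_1\ol T_3,\qquad -\mu^2_3T_3,\qquad \mu^1_3\ol T_3.\]
The solutions of $B_\mu=0$ form a 5-dimensional space, in which the exact forms
are the multiples of $\oom^1\ot T_3$. This leaves the 4 abelian parameters
found in \cite{MPPS}.\end{exa}

\begin{exa} Give $\bC^2$ the solvable group law
\[(z,w)(z',w')=(z+z',\,w+e^{2\pi ix}w'),\qquad x=\mathrm{Re}\,z,\]
and let $\Ga=\mathbb Z[i]^2$. The quotient is a complex torus, with invariant
$(1,0)$-fields $\partial_z$ and $V=e^{2\pi ix}\partial_w$. The holomorphic
field $\al=\partial_w=e^{-2\pi ix}V$ is harmonic but not invariant. For
$Z=\partial_x$, we find that $D_Z\al=-2\pi i\al$ and $N_ZV=2\pi iV$. The
inequality of Lemma~\ref{estimate} still holds, but no metric can bring
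$|N_Z|_h$ below $2\pi$.\end{exa}

\end{document}
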